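\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Cf}{\mathcal{C}^\infty}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sec}{\Gamma}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\curv}{\operatorname{curv}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
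\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Recovering a Lie Higher Algebroid of Order Two from Its Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rotkiewicz proved that Lie higher algebroids of order two over a Lie algebroid $A$ correspond to two-term representations up to homotopy of $A$ equipped with a special morphism to the adjoint representation. His proof first classifies skew and almost Lie higher algebroids. We give a short direct proof of this theorem and of its VB-algebroid version. A function of weight two on a Lie higher algebroid is determined by its restriction to the core and by its second derivatives along the lifts of weight $-1$, and these are subject to a single commutation relation. In this description the anchor and all the lifts are given by one-line formulas, which yield both uniqueness and existence.
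\end{abstract}

\paragraph*{MSC 2020:} 58A20, 58A50, 17B66, 53D17

\paragraph*{Keywords:} higher algebroids, graded bundles, Lie algebroid actions, representations up to homotopy, VB-algebroids

\tableofcontents

\section{Introduction}

Higher algebroids (HAs) were defined by J\'o\'zwikowski and Rotkiewicz \cite{JR18} as a common generalization of Lie algebroids and of the higher tangent bundles $\T^kM$. An HA of order two lives on a graded bundle $E\to M$ with fibre coordinates of weights one and two. Two vector bundles come with $E$: its order-one reduction $A$ and its core $C$. Since sections of $E$ cannot be added, the structure is expressed by a relation $\kappa\subset\T^2A\times\T E$ in place of a bracket.

The main result of \cite{Rot24} (Theorem~3.26 and Corollary~3.27 there) translates this relation into familiar terms. A Lie HA of order two amounts to a representation up to homotopy (u.t.h.) of the Lie algebroid $A$ on a complex $\pa:A\to C$, together with a morphism to the adjoint representation which is the identity on $A$ and has no $1$-form component. Equivalently, it amounts to a VB-algebroid morphism $D\to\T A$ which is the identity on the side bundle $A$ and on the core.

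The proof in \cite{Rot24} starts from the much larger class of skew HAs. It encodes them by a system of structure maps, finds the Leibniz rule of each map, and rebuilds $\kappa$ from local structure functions. It then translates the almost Lie axiom and the Lie axiom into identities between these maps, partly in coordinates.

\paragraph{Our results.}
We prove both forms of the correspondence (Theorem~\ref{t:main} and Corollary~\ref{c:VB}) without leaving the class of Lie HAs. Each of the three kinds of objects is matched with a \emph{core datum}. This is a factorization $A\xrightarrow{\pa}C\xrightarrow{\rho}\T M$ of the anchor, together with a compatible action of the Lie algebra $\Sec(A)$ on $\Sec(C)$.

\subparagraph{Functions of weight two.}
The hard part of the theorem is to recover an HA from its core datum. An HA lifts a section $s\in\Sec(A)$ to vector fields $X^0_s,X^1_s,X^2_s$ on $E$, of weights $0,-1,-2$. To a function $h$ of weight two we attach
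\[
\xi=h|_C,\qquad B(s,t)=X^1_sX^1_th .
\]
The form $B$ is tensorial in $s$, and the Lie axiom gives
\[
B(s,t)-B(t,s)=2\,\xi(\pa[s,t]).
\]
Every such pair $(\xi,B)$ comes from exactly one $h$. On these pairs, $X^0_s$ acts as a Lie derivative, while $X^1_s$ and $X^2_s$ act by insertion. This proves uniqueness. Read as definitions, the same formulas prove existence.

\subparagraph{Representations and VB-algebroids.}
One curvature identity takes us from core data to representations u.t.h.\ and back. The VB-algebroid is the action algebroid of an action of $\T A$ on $C$, so its construction needs no connection.

\paragraph{Organization of the paper.}
Section~\ref{s:pre} recalls the definitions and restates the Lie axiom in terms of lifts. Section~\ref{s:str} contains the proof, whose main step is Proposition~\ref{p:key}. The Appendix fixes the conventions for representations u.t.h. No result of \cite{Rot24} is used. We do not treat skew and almost Lie HAs, whose classification in that paper is of independent interest.

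\paragraph{Historical remarks.}
The theorem, the axioms of a core datum, the bundle $E_\pa$ and the formulas \eqref{e:rep} are due to Rotkiewicz \cite[Lemma~3.6, Remark~3.23, Definition~3.24]{Rot24}. Only the proof is new. The Lie axiom was expressed through lifts in \cite[Proposition~4.9]{JR18}. Graded manifolds of degree two have been described through their functions of weight two in, for example, \cite{GJR17,BCMZ23}. Recording a function by its iterated derivatives along a Lie algebra of vector fields is the idea of Blattner's proof \cite{Bla69} of the Guillemin--Sternberg realization theorem \cite{GS64}, and our pairs $(\xi,B)$ are a weight-two version of it. The computation in Lemma~\ref{l:rep} follows the pattern by which a splitting turns a representation of a jet algebroid, or of a fat algebroid, into a representation u.t.h.\ \cite{AC12,GM10,Obs26}.

\section{Preliminaries}\label{s:pre}

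Throughout, $(A\to M,[\cdot,\cdot],\sharp)$ is a Lie algebroid and $C\to M$ is a vector bundle. We use the letters
\[
f,g\in\Cf(M),\quad s,t,u\in\Sec(A),\quad \alpha,\beta\in\Sec(A^*),\quad v\in\Sec(C),\quad \xi\in\Sec(C^*).
\]
As usual, $(\dd_Af)(s)=\sharp s(f)$ and $(\cL_s\alpha)(t)=\sharp s(\alpha(t))-\alpha([s,t])$.

\subsection{Graded bundles}

A \emph{graded bundle of order two} \cite{GR12} is a fibre bundle $E\to M$ with local coordinates $(x^a,y^i,z^\mu)$ of weights $0,1,2$, whose transition functions are polynomial in $y,z$ and preserve weights. Its \emph{order-one reduction} is the vector bundle obtained by forgetting $z$. Its \emph{core} is the vector bundle $\{y=0\}$. These will always be $A$ and $C$.

Let $\cO^j=\cO^j(E)$ be the space of functions of weight $j$. Then $\cO^0=\Cf(M)$, $\cO^1=\Sec(A^*)$, and the restriction $h\mapsto\xi_h:=h|_C$ gives an exact sequence
\begin{equation}\label{e:ses}
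0\to\Sec(\Sym^2A^*)\to\cO^2\to\Sec(C^*)\to0 .
\end{equation}
We regard $q\in\Sec(\Sym^2A^*)$ as a quadratic function on $A$ and write $q''$ for its fibrewise Hessian, so $(\alpha\beta)''=\alpha\otimes\beta+\beta\otimes\alpha$. The vector fields of weight $-2$ have the form $v^\mu(x)\pa_{z^\mu}$. We identify them with sections $v$ of $C$, so that $v(h)=\xi_h(v)$. Vector fields of lower weight vanish.

Let $f_j$, $0\le j\le k$, be the function on $\T^kM$ which sends the jet of a curve $\gamma(\eps)$ to the coefficient of $\eps^j$ in $f(\gamma(\eps))$, and put $f_j=0$ for $j<0$. We keep the symbol $f_j$ for the pullback of this function along a given map to $\T^kM$.

We shall use three standard descriptions.
\begin{itemize}
\item[(G1)] A vector field of weight $-i\le0$ on $E$ is a family of $\R$-linear maps $\cO^j\to\cO^{j-i}$, $j\le2$, obeying the Leibniz rule on products of weight at most two.
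\item[(G2)] A morphism of graded bundles $E\to E'$ over $\id_A$ is a $\Cf(M)$-linear map $\cO^2(E')\to\cO^2(E)$ which fixes the quadratic functions.
\item[(G3)] A morphism of graded bundles $E\to\T^2M$ over $\id_M$ is a family of $\R$-linear maps $f\mapsto f_j\in\cO^j$, $j\le2$, with $f_0=f$ and $(fg)_j=\sum_if_ig_{j-i}$.
\end{itemize}
In each case, the objects on both sides are local over $M$ and are determined by their values on coordinates, which may be any functions of the right weights.

\subsection{Tangent lifts and their actions}

An \emph{action} of a Lie algebroid $L\to N$ on a map $p:F\to N$ is a Lie algebra homomorphism $l\mapsto X_l$ from $\Sec(L)$ to vector fields on $F$, such that $X_{\varphi l}=(p^*\varphi)X_l$ for $\varphi\in\Cf(N)$ and $X_l$ is $p$-related to the anchor of $l$. Actions correspond bijectively to Lie algebroid structures on $p^*L$ for which $p^*L\to L$ is a morphism \cite{HM90}. In this correspondence the anchor of $p^*l$ is $X_l$, and $[p^*l,p^*l']=p^*[l,l']$.

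Let $\eps^is$ be the section of $\T^kA\to\T^kM$ which sends the jet of $\gamma(\eps)$ to the jet of $\eps^is(\gamma(\eps))$. It has weight $-i$ and vanishes for $i>k$. A local frame $(e_a)$ of $A$ gives a local frame $(\eps^ie_a)_{0\le i\le k}$ of $\T^kA$, and $\eps^i(fs)=\sum_jf_j\,\eps^{i+j}s$. The \emph{tangent lift} of $A$ is the Lie algebroid $\T^kA\to\T^kM$ in which $[\eps^is,\eps^jt]=\eps^{i+j}[s,t]$ and the anchor of $\eps^is$ sends $f_j$ to $(\sharp s(f))_{j-i}$; see \cite{JR18}.

Let $p:F\to\T^kM$ be a morphism of graded bundles over $\id_M$. We call an action of $\T^kA$ on $p$ \emph{graded} if $X^i_s:=X_{\eps^is}$ has weight $-i$. By the Leibniz rule, the axioms of an action can be checked on the generators $\eps^is$. So a graded action is a family of vector fields $X^i_s$ of weight $-i$, $\R$-linear in $s$ and zero for $i>k$, such that
\begin{align}
X^i_{fs}&=\textstyle\sum_jf_j\,X^{i+j}_s, \tag{A1}\label{A1}\\
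X^i_sf_j&=(\sharp s(f))_{j-i}, \tag{A2}\label{A2}\\
[X^i_s,X^j_t]&=X^{i+j}_{[s,t]}. \tag{A3}\label{A3}
\end{align}

\subsection{Higher algebroids and their lifts}

A \emph{comorphism} from $L\to N$ to $\T F\to F$ over $p:F\to N$ is a vector bundle morphism $p^*L\to\T F$ over $\id_F$. We view it as a vector subbundle $\kappa\subset L\times\T F$ over the graph of $p$. Equivalently, it is a linear map $l\mapsto X_l$ with $X_{\varphi l}=(p^*\varphi)X_l$. The Lie algebroid $A$ is encoded by the comorphism $\kappa^1$ from $\T A\to\T M$ to $\T A\to A$, over $\sharp$, which sends $\eps^0s$ and $\eps^1s$ to the complete and the vertical lift of $s$. These lifts act on linear functions by $\alpha\mapsto\cL_s\alpha$ and $\alpha\mapsto\alpha(s)$.

\begin{df}[\cite{JR18}]\label{d:HA}
A \emph{Lie HA of order two} over $A$ is a graded bundle $E$ of order two with reduction $A$, together with a comorphism $\kappa$ from $\T^2A\to\T^2M$ to $\T E\to E$ over a map $\sharp^2:E\to\T^2M$, such that
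\begin{enumerate}[(a)]
\item $\kappa$ is a graded subbundle of $\T^2A\times\T E$;
\item the order-one reduction of $\kappa$ is $\kappa^1$;
\item $\kappa$ is a subalgebroid of the product of the Lie algebroids $\T^2A$ and $\T E$.
\end{enumerate}
\end{df}

\begin{lem}[cf.\ {\cite[Proposition~4.9]{JR18}}]\label{l:lifts}
A Lie HA structure on $E$ is the same as a morphism of graded bundles $\sharp^2:E\to\T^2M$ over $\id_M$ together with a graded action of $\T^2A$ on it, such that
\begin{equation}
f_1=\dd_Af,\qquad X^0_s\alpha=\cL_s\alpha,\qquad X^1_s\alpha=\alpha(s). \tag{A0}\label{A0}
\end{equation}
\end{lem}

\begin{proof}
Condition (a) says that $\sharp^2$ and $l\mapsto X_l$ preserve weights, and (b) gives \eqref{A0}. The sections $(l,X_l)$ of $\T^2A\times\T E$ span $\kappa$ along the graph of $\sharp^2$. Hence (c) holds if and only if their anchors are tangent to this graph and their brackets $([l,l'],[X_l,X_{l'}])$ lie in $\kappa$ along it. The first condition says that $X_l$ is $\sharp^2$-related to the anchor of $l$. The second says that $[X_l,X_{l'}]=X_{[l,l']}$. Finally, a graded action has $X^0_sf=\sharp s(f)$, so for it \eqref{A0} implies (b).
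\end{proof}

The vector field $X^i_s$ is the algebroid lift denoted by $s^{\langle-i\rangle}$ in \cite{Rot24}. From now on, all HAs are of order two, over $A$, and have core $C$.

\section{Structure of Lie higher algebroids of order two}\label{s:str}

\subsection{The structure maps on the core}

\begin{df}
A \emph{core datum} consists of vector bundle morphisms $\pa:A\to C$ and $\rho:C\to\T M$ over $\id_M$, and an $\R$-bilinear map $\Box:\Sec(A)\times\Sec(C)\to\Sec(C)$, such that
\begin{gather}
\Box_s(fv)=f\Box_sv+\sharp s(f)\,v,\qquad \Box_{fs}v=f\Box_sv-\rho v(f)\,\pa s, \tag{C1}\label{C1}\\
\rho\pa=\sharp,\qquad \Box_s\pa t=\pa[s,t],\qquad \rho\Box_sv=[\sharp s,\rho v], \tag{C2}\label{C2}\\
\curv_\Box(s,t):=[\Box_s,\Box_t]-\Box_{[s,t]}=0. \tag{C3}\label{C3}
\end{gather}
\end{df}

The map $\rho$ is called $\sharp^C$ in \cite{Rot24}.

\begin{lem}\label{l:core}
Every Lie HA has a core datum, given by
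\begin{equation}\label{e:core}
\pa s=\tfrac12X^2_s,\qquad \rho v(f)=2\,v(f_2),\qquad \Box_sv=[X^0_s,v].
\end{equation}
\end{lem}

\begin{proof}
The map $\pa$ is tensorial by \eqref{A1}, and $\rho v$ is a derivation by (G3). The first rule in \eqref{C1} holds because $X^0_sf=\sharp s(f)$. For the second, note that $v$ kills $f$ and $f_1$ and commutes with $X^1_s$ and $X^2_s$, by weight. Hence
\[
[X^0_{fs},v]=[fX^0_s+f_1X^1_s+f_2X^2_s,\,v]=f\Box_sv-v(f_2)X^2_s .
\]
By \eqref{A2} we have $(\rho\pa s)(f)=X^2_sf_2=\sharp s(f)$ and
\[
(\rho\Box_sv)(f)=2X^0_s(vf_2)-2v(X^0_sf_2)=[\sharp s,\rho v](f).
\]
The middle identity in \eqref{C2} is \eqref{A3} for $(i,j)=(0,2)$. Finally, \eqref{C3} follows from \eqref{A3} for $(i,j)=(0,0)$ and the Jacobi identity.
\end{proof}

\subsection{Functions of weight two}

Fix a vector bundle morphism $\pa:A\to C$. Let $\cP$ be the $\Cf(M)$-module of pairs $(\xi,B)$, where $\xi\in\Sec(C^*)$ and $B:\Sec(A)\times\Sec(A)\to\Cf(M)$ is $\R$-bilinear, is $\Cf(M)$-linear in the first argument, and satisfies
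\begin{equation}\label{e:P}
B(s,t)-B(t,s)=2\,\xi(\pa[s,t]).
\end{equation}

\begin{df}
A \emph{$\pa$-marking} of a graded bundle $E$ is a $\Cf(M)$-linear map $\cO^2(E)\to\cP$ of the form $h\mapsto(\xi_h,B_h)$, such that $B_q=q''$ for all quadratic functions $q$.
\end{df}

We recall the graded bundle on which the theorem of \cite{Rot24} is stated. The \emph{prolongation} $A^{[2]}\subset\T A$ consists of the vectors $U\in\T_aA$, $a\in A$, which project to $\sharp a\in\T M$. It has coordinates $(x,y,\dot y)$ of weights $0,1,2$. Its core is $A$, which acts on it by adding vertical vectors. Put
\[
E_\pa=(A^{[2]}\times_MC)/\!\sim,\qquad (U,c)\sim(U+b,\,c-\pa b)\quad\text{for } b\in A,
\]
where linear functions on $C$ have weight two. For $\xi\in\Sec(C^*)$, view $\pa^*\xi$ as a function on $A$ and set
\[
w_\xi(U,c)=U(\pa^*\xi)+\xi(c).
\]
This function is constant on equivalence classes. If $\xi$ runs over a local frame of $C^*$, then $(x,y,w_\xi)$ are graded coordinates on $E_\pa$. Thus $E_\pa$ has reduction $A$ and core $C$, and
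\begin{equation}\label{e:w}
w_\xi|_C=\xi,\qquad w_{f\xi}=fw_\xi+\dd_Af\cdot\pa^*\xi .
\end{equation}

\begin{lem}\label{l:mark}
\begin{enumerate}[(i)]
\item Every $\pa$-marking is bijective.
\item Between two $\pa$-marked graded bundles there is exactly one isomorphism which induces the identity on $A$ and $C$ and preserves the markings.
\item The bundle $E_\pa$ has a \emph{canonical} $\pa$-marking, given by
\begin{equation}\label{e:can}
B_{w_\xi}(s,t)=\sharp s(\alpha(t))+\sharp t(\alpha(s))+\alpha([s,t]),\qquad\text{where }\alpha=\pa^*\xi .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $(0,B)\in\cP$, then $B$ is symmetric, hence tensorial in both arguments. So $B=q''$ for a unique $q$, and the claim follows from \eqref{e:ses}.

(ii) Compose one marking with the inverse of the other and apply (G2).

(iii) The right-hand side of \eqref{e:can} satisfies \eqref{e:P}. It is tensorial in $s$, because the two extra terms $\pm\sharp t(f)\alpha(s)$ produced by replacing $s$ with $fs$ cancel. Each $h\in\cO^2(E_\pa)$ is uniquely of the form $w_\xi+q$, and we set $B_h=B_{w_\xi}+q''$. By \eqref{e:can} we have $B_{w_{f\xi}}=fB_{w_\xi}+(\dd_Af\cdot\alpha)''$. Comparing with \eqref{e:w}, we see that $h\mapsto B_h$ is $\Cf(M)$-linear.
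\end{proof}

\subsection{Recovering the higher algebroid}

Given a core datum, the Lie algebra $\Sec(A)$ acts on $\Cf(M)$, $\Sec(A)$ and $\Sec(C)$ by $\sharp s$, $[s,\cdot]$ and $\Box_s$. It therefore acts on multilinear maps between these spaces. We denote all these representations by $\cL$. In particular,
\begin{align*}
(\cL_s\xi)(v)&=\sharp s(\xi(v))-\xi(\Box_sv),\\
(\cL_sB)(t,u)&=\sharp s(B(t,u))-B([s,t],u)-B(t,[s,u]).
\end{align*}
The Lie algebroid axioms, the first rule in \eqref{C1}, and \eqref{C2} say that multiplication by functions and the maps
\begin{equation}\label{e:equiv}
(t,u)\mapsto[t,u],\qquad t\mapsto\pa t,\qquad (t,f)\mapsto\sharp t(f),\qquad (v,f)\mapsto\rho v(f)
\end{equation}
are $\Sec(A)$-equivariant.

\begin{prop}\label{p:key}
Let $E$ be a graded bundle of order two with reduction $A$ and core $C$. The formulas \eqref{e:core} and
\begin{equation}\label{e:B}
B_h(s,t)=X^1_sX^1_th
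\end{equation}
define a bijection from the set of Lie HA structures on $E$ to the set of pairs formed by a core datum $(\pa,\rho,\Box)$ and a $\pa$-marking of $E$. If $\cO^2$ is identified with $\cP$ by the marking, the inverse is given by
\begin{equation}\label{e:model}
\begin{aligned}
X^0_s(\xi,B)&=(\cL_s\xi,\cL_sB), &\qquad X^1_s(\xi,B)&=B(\cdot,s),\\
X^2_s(\xi,B)&=2\,\xi(\pa s), & f_2&=\bigl(\tfrac12\rho^*\dd f,\ (s,t)\mapsto\sharp s(\sharp t(f))\bigr).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
\emph{Uniqueness.} Start with a Lie HA. By \eqref{A0}, $B_h(s,t)$ is the value of $X^1_th\in\Sec(A^*)$ on $s$, so it is tensorial in $s$. Also by \eqref{A0}, $B_q=q''$. The map $h\mapsto B_h$ is $\Cf(M)$-linear because $X^1_s$ kills $\cO^0$. Relation \eqref{e:P} is \eqref{A3} for $(i,j)=(1,1)$. Thus \eqref{e:B} defines a marking.

The formulas \eqref{e:model} for $X^1_s$ and $X^2_s$ restate the definitions of $B_h$ and $\pa$. The formula for $f_2$ follows from the definition of $\rho$ and from \eqref{A2}. To get the formula for $X^0_s$, move $X^0_s$ to the left:
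\begin{align*}
v\,X^0_sh&=X^0_s\,vh-(\Box_sv)h,\\
X^1_tX^1_uX^0_sh&=X^0_sX^1_tX^1_uh-X^1_{[s,t]}X^1_uh-X^1_tX^1_{[s,u]}h .
\end{align*}
On $\cO^0$ and $\cO^1$ the lifts are prescribed by \eqref{A2} and \eqref{A0}. So the core datum and the marking determine the HA.

\smallskip
\emph{Existence.} Start with a core datum and a marking, and identify $\cO^2$ with $\cP$. Define $f_j$ and $X^i_s$ by $f_0=f$, $X^0_sf=\sharp s(f)$, \eqref{A0} and \eqref{e:model}. All other values are zero by weight.

\smallskip
\emph{Step A. The definitions make sense.} The operator $\cL_s$ preserves $\cP$, since the conditions defining $\cP$ involve only equivariant maps. It obeys the Leibniz rule for multiplication by functions and for the products $\alpha\beta=(0,\alpha\otimes\beta+\beta\otimes\alpha)$. The operators $X^1_s$ and $X^2_s$ are $\Cf(M)$-linear and send $\alpha\beta$ to $\alpha(s)\beta+\beta(s)\alpha$ and to $0$, respectively. By (G1), each $X^i_s$ is a vector field of weight $-i$.

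The pair $f_2$ satisfies \eqref{e:P} because $[\sharp s,\sharp t]=\rho\pa[s,t]$. Expanding $\sharp s(\sharp t(fg))$ gives $(fg)_2=fg_2+f_1g_1+f_2g$. By (G3), we obtain a morphism $\sharp^2:E\to\T^2M$.

The identities \eqref{e:core} and \eqref{e:B} hold for the given datum and marking. For $\Box$ this is the computation $[X^0_s,v](\xi,B)=\sharp s(\xi(v))-(\cL_s\xi)(v)=\xi(\Box_sv)$, and the others are immediate from \eqref{e:model}. By Lemma~\ref{l:lifts}, it remains to verify \eqref{A1}--\eqref{A3}.

\smallskip
\emph{Step B. Axioms \eqref{A2} and \eqref{A3}.} For $i=0$, \eqref{A2} says that $f\mapsto f_j$ is equivariant. This holds because $f_j$ is built from the maps \eqref{e:equiv}. The other nontrivial cases are read off from the definitions:
\[
X^1_sf_1=\sharp s(f),\qquad X^1_sf_2=\dd_A(\sharp s(f)),\qquad X^2_sf_2=(\rho\pa s)(f)=\sharp s(f).
\]
In \eqref{A3}, the case $(0,0)$ says that $\cL$ is a representation. The cases $(0,1)$ and $(0,2)$ say that inserting $t$ or $\pa t$ into a multilinear map is an equivariant operation, which holds by the definition of $\cL$ and the equivariance of $\pa$. The case $(1,1)$ is \eqref{e:P}. For $i+j>2$ both sides vanish.

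\smallskip
\emph{Step C. Axiom \eqref{A1}.} For $i=2$ it is the tensoriality of $\pa$. For $i=1$ it is clear on $\cO^1$. On $\cO^2$ it follows by using \eqref{e:P} twice:
\[
B(t,fs)=fB(s,t)+2\,\xi(\pa[t,fs])=fB(t,s)+\sharp t(f)\cdot2\,\xi(\pa s).
\]
For $i=0$ we must show that the vector field $Z=X^0_{fs}-\sum_jf_jX^j_s$, of weight zero, vanishes. It kills $\cO^0$. By \eqref{e:core} and \eqref{C1},
\[
[Z,v]=\Box_{fs}v-f\Box_sv+\rho v(f)\,\pa s=0 .
\]
By Step~B and the case $i=1$,
\begin{align*}
[X^1_t,Z]&=X^1_{[t,fs]}-\sum_j(\sharp t(f))_{j-1}X^j_s-\sum_jf_jX^{j+1}_{[t,s]}\\
&=X^1_{[t,fs]}-X^1_{\sharp t(f)s}-X^1_{f[t,s]}=0 .
\end{align*}
Hence $(Z\alpha)(t)=Z(\alpha(t))=0$. In the same way, for $h\in\cO^2$,
\[
\xi_{Zh}(v)=Z(\xi_h(v))=0,\qquad B_{Zh}(t,u)=Z(B_h(t,u))=0 .
\]
The marking is injective, so $Zh=0$. Thus $Z=0$.
\end{proof}

\subsection{HAs and representations up to homotopy}

Fix a linear connection $\nabla$ on $A$. Let $\ad_\nabla=(\sharp,\nabla^A,\nabla^{\T M},R)$ be the adjoint representation, recalled in the Appendix. A \emph{special pair} on $\pa:A\to C$ is a representation u.t.h.\ of $A$ on this complex, together with a morphism $\Phi=(\Phi_0,\Phi_1)$ from it to $\ad_\nabla$ such that $\Phi_0|_A=\id_A$ and $\Phi_1=0$.

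\begin{lem}\label{l:rep}
Core data $(\pa,\rho,\Box)$ with a given $\pa$ correspond bijectively to special pairs on $\pa$. The representation is $(\pa,\nabla^A,\nabla^C,K)$, and
\begin{equation}\label{e:rep}
\nabla^C_sv=\Box_sv+\pa\nabla_{\rho v}s,\qquad K=R\circ\rho,\qquad \Phi_0=\id_A\oplus\rho .
\end{equation}
\end{lem}

\begin{proof}
Given a special pair, put $\rho=\Phi_0|_C$. By \eqref{e:mor}, its connection on $A$ must be $\nabla^A$ and its $2$-form must be $K=R\circ\rho$. So a special pair is a vector bundle morphism $\rho$ and an $A$-connection $\nabla^C$ such that
\begin{gather}
\rho\pa=\sharp,\qquad \nabla^C_s\pa=\pa\nabla^A_s,\qquad \rho\nabla^C_s=\nabla^{\T M}_s\rho, \label{e:sp1}\\
\curv_{\nabla^C}=-\pa\circ R\circ\rho. \label{e:sp2}
\end{gather}
Indeed, given \eqref{e:sp1}, the two remaining axioms in \eqref{e:ruth} are inherited from $\ad_\nabla$: we have $\curv_{\nabla^A}=-R\circ\sharp=-K\circ\pa$ and $\dd_\nabla K=(\dd_\nabla R)\circ\rho=0$.

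Now let $\Box$ and $\nabla^C$ be bilinear maps related by \eqref{e:rep}. Then $\nabla^C$ is an $A$-connection if and only if \eqref{C1} holds. If $\rho\pa=\sharp$, then
\[
\nabla^C_s\pa t-\pa\nabla^A_st=\Box_s\pa t-\pa[s,t],\qquad
\rho\nabla^C_sv-\nabla^{\T M}_s\rho v=\rho\Box_sv-[\sharp s,\rho v].
\]
So \eqref{e:sp1} is equivalent to \eqref{C2}. Assuming these conditions and writing $Y=\rho v$, we get
\[
\nabla^C_s\nabla^C_tv=\Box_s\Box_tv+\pa\bigl([s,\nabla_Yt]+\nabla_{\nabla^{\T M}_tY}\,s\bigr).
\]
Subtract the same expression with $s$ and $t$ exchanged, and then subtract $\nabla^C_{[s,t]}v=\Box_{[s,t]}v+\pa\nabla_Y[s,t]$. By \eqref{e:R}, the result is
\[
\curv_{\nabla^C}=\curv_\Box-\pa\circ R\circ\rho .
\]
So \eqref{e:sp2} is equivalent to \eqref{C3}.
\end{proof}

We say that a Lie HA is \emph{of type $\pa$} if $\frac12X^2_s=\pa s$ for all $s$. A Lie HA structure of type $\pa$ on $E_\pa$ is \emph{adapted} if its marking \eqref{e:B} is the canonical one. This is the normalization used in \cite{Rot24}; see Remark~\ref{r:adapted}.

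\begin{thm}[{\cite[Theorem~3.26]{Rot24}}]\label{t:main}
Let $A\to M$ be a Lie algebroid, $\nabla$ a linear connection on $A$, and $\pa:A\to C$ a vector bundle morphism over $\id_M$. The formulas \eqref{e:core} and \eqref{e:rep} assign a special pair on $\pa$ to every order-two Lie HA of type $\pa$. Moreover:
\begin{enumerate}[(i)]
\item Every special pair on $\pa$ comes from exactly one adapted Lie HA structure on $E_\pa$.
\item Every Lie HA of type $\pa$ is isomorphic to the adapted structure with the same special pair, by a unique isomorphism which induces the identity on $A$ and $C$.
\end{enumerate}
In particular, special pairs on $\pa$ are in bijection with Lie HAs of type $\pa$, taken up to isomorphisms which induce the identity on $A$ and $C$.
\end{thm}

\begin{proof}
The assignment is given by Lemmas~\ref{l:core} and~\ref{l:rep}. Part (i) follows from Lemma~\ref{l:rep} and from Proposition~\ref{p:key}, applied to $E_\pa$ with its canonical marking.

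An isomorphism of HAs which induces the identity on $A$ and $C$ preserves the core datum and the marking, because both are defined by $\sharp^2$ and the lifts. By Lemma~\ref{l:mark}(ii), a given Lie HA $E$ admits exactly one such isomorphism of marked bundles $E\to E_\pa$. It carries the structure of $E$ to an adapted structure with the same core datum. This proves (ii) and the last claim.
\end{proof}

\subsection{HAs and VB-algebroids}

Let $D$ be a double vector bundle with side bundles $C$ and $A$. A Lie algebroid structure on $D\to C$ makes $D$ a \emph{VB-algebroid} if the homotheties of $D\to A$ are Lie algebroid morphisms. Equivalently, the bracket and the anchor preserve weights, where linear sections have weight $0$ and core sections have weight $-1$ \cite{GM10,BCH16}. An example is the tangent lift $\T A\to\T M$, whose core is $A$.

\begin{cor}[{\cite[Corollary~3.27]{Rot24}}]\label{c:VB}
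Order-two Lie HAs over $A$ with core $C$ are in bijection with pairs $(D,\Psi)$, where
\begin{enumerate}[(i)]
\item $D\to C$ is a VB-algebroid with side bundles $C$ and $A$, and with core $A$;
\item $\Psi:D\to\T A$ is a VB-algebroid morphism which is the identity on the side bundle $A$ and on the core.
\end{enumerate}
Both kinds of objects are taken up to isomorphisms which induce the identity on $A$ and $C$.
\end{cor}

\begin{proof}
By Theorem~\ref{t:main} and Lemma~\ref{l:rep}, it suffices to match the pairs $(D,\Psi)$ with core data. Let $\rho:C\to\T M$ be the base map of $\Psi$. Each fibre of $D\to C$, and of $\T A\to\T M$, is an extension of a fibre of the side bundle $A$ by a fibre of the core. So $\Psi$ is fibrewise bijective, and it identifies the double vector bundle $D$ with $\rho^*\T A$. The Lie algebroid structures on $\rho^*\T A$ for which $\Psi$ is a morphism are the actions of $\T A$ on $\rho$. The brackets of the generators $\rho^*(\eps^is)$ always have the right weights. Hence we get a VB-algebroid exactly when the action is graded.

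It remains to read \eqref{A1}--\eqref{A3} for $k=1$ and $F=C$, where now $f_1=\rho^*\dd f$. Vector fields of weight $-1$ on $C$ are sections of $C$, so we may put $\pa s=X^1_s$ and $\Box_sv=[X^0_s,v]$. Giving a linear vector field $X^0_s$ with $X^0_sf=\sharp s(f)$ is the same as giving an operator $\Box_s$ which obeys the first rule in \eqref{C1}. The other axioms translate as follows.
\begin{itemize}
\item For $i=1$, \eqref{A1} says that $\pa$ is tensorial. For $i=0$, after taking the bracket with $v$, it is the second rule in \eqref{C1}.
\item For $(i,j)=(1,1)$, \eqref{A2} is $\rho\pa=\sharp$. For $(0,1)$, after applying $v$, it is $\rho\Box_sv=[\sharp s,\rho v]$.
\item For $(i,j)=(0,1)$, \eqref{A3} is $\Box_s\pa t=\pa[s,t]$. For $(0,0)$ it is \eqref{C3}.
\end{itemize}
The remaining cases hold by weight. So graded actions of $\T A$ on $C$ are exactly core data.
\end{proof}

\subsection{Final remarks}

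\begin{rem}\label{r:adapted}
Uniqueness on the fixed bundle $E_\pa$ requires a normalization. By \eqref{e:ses}, the $\pa$-markings of a graded bundle form an affine space over the sections of $\Hom(C^*,\Sym^2A^*)$. By Proposition~\ref{p:key}, so do the Lie HA structures on $E_\pa$ with a given special pair. For example, let $M$ be a point, $A=C=\R$ and $\pa=0$. Then the lifts $X^0=X^2=0$, $X^1=\pa_y+\lambda y\pa_z$ give the same special pair for every $\lambda\in\R$.

The normalization in \cite[Lemma~3.6 and Definition~3.7]{Rot24} is as follows. Take local frames $(e_i)$ of $A$ and $(\xi^\mu)$ of $C^*$, and write $\pa^*\xi^\mu=Q^\mu_iy^i$. Consider the coordinates
\[
w^\mu=\xi^\mu+Q^\mu_i\dot y^i=w_{\xi^\mu}-\sharp e_j(Q^\mu_i)\,y^iy^j
\]
on $E_\pa$. The structure functions $Q^\mu_{ij}=B_{w^\mu}(e_i,e_j)$ are required to be skew-symmetric in $i,j$. For the canonical marking, \eqref{e:can} gives $Q^\mu_{ij}=\xi^\mu(\pa[e_i,e_j])$, and any other marking adds a nonzero symmetric term. So the two normalizations agree.
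\end{rem}

\begin{rem}
The VB-algebroid is also the one in \cite{Rot24}, where it is related to the HA through the splitting induced by $\nabla$. The horizontal lift of $s$ to $\rho^*\T A$ is $\rho^*(\eps^0s)$ minus the core-valued linear section $v\mapsto\nabla_{\rho v}s$. Its anchor acts on $\Sec(C)$ by $v\mapsto\Box_sv+\pa\nabla_{\rho v}s$, which is the connection $\nabla^C_s$ of \eqref{e:rep}.
\end{rem}

\section{Appendix: two-term representations up to homotopy}

The material below comes from \cite[Sections~2.3, 3.1 and~3.2]{AC12}, with the sign conventions of \cite{Rot24}.

An \emph{$A$-connection} on a vector bundle $F\to M$ is an $\R$-bilinear map $(s,e)\mapsto\nabla_se$ on sections which is $\Cf(M)$-linear in $s$ and satisfies $\nabla_s(fe)=f\nabla_se+\sharp s(f)e$. Its curvature is $\curv_\nabla(s,t)=[\nabla_s,\nabla_t]-\nabla_{[s,t]}$.

A \emph{representation u.t.h.}\ of $A$ on a complex $\pa:F_0\to F_1$ consists of $A$-connections $\nabla^i$ on $F_i$ and a form $K\in\Omega^2(A;\Hom(F_1,F_0))$ such that
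\begin{equation}\label{e:ruth}
\nabla^1_s\pa=\pa\nabla^0_s,\qquad \curv_{\nabla^0}=-K\circ\pa,\qquad \curv_{\nabla^1}=-\pa\circ K,\qquad \dd_\nabla K=0 .
\end{equation}
Here $\dd_\nabla$ is the covariant differential of the induced $A$-connection on $\Hom(F_1,F_0)$. A morphism to another representation $(\pa',\nabla',K')$ has two components: a degree-preserving bundle map $\Phi_0$ and a form $\Phi_1\in\Omega^1(A;\Hom(F_1,F_0'))$. When $\Phi_1=0$, the conditions on it are
\begin{equation}\label{e:mor}
\Phi_0\pa=\pa'\Phi_0,\qquad \Phi_0\nabla_s=\nabla'_s\Phi_0\ \text{ in both degrees},\qquad \Phi_0\circ K=K'\circ\Phi_0 .
\end{equation}

Let $\nabla$ be a linear connection on $A$, and let $Y$ denote a vector field on $M$. The \emph{adjoint representation} $\ad_\nabla$ is the representation u.t.h.\ on $\sharp:A\to\T M$ with the connections
\[
\nabla^A_st=[s,t]+\nabla_{\sharp t}s,\qquad \nabla^{\T M}_sY=[\sharp s,Y]+\sharp\nabla_Ys
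\]
and the $2$-form
\begin{equation}\label{e:R}
R(s,t)Y=\nabla_Y[s,t]-[\nabla_Ys,t]-[s,\nabla_Yt]-\nabla_{\nabla^{\T M}_tY}\,s+\nabla_{\nabla^{\T M}_sY}\,t .
\end{equation}
These data satisfy \eqref{e:ruth} by \cite[Proposition~2.11]{AC12}.

\end{document}
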